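\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Co}[Th]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal Uniform Estimates and Summation to the Least Term for Arbitrary Systems of Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For systems $y'=x^pF(x,y)$ of any dimension and rank, with no condition on the linear part, we compare divergent formal power series solutions with true solutions on a ray. The function $F$ is either analytic at infinity, or is given only on the ray and has an expansion which diverges more slowly than the formal solution. We show that there is always a true solution whose uniform remainder bounds are optimal, within a constant factor, among all functions. Truncation at the least term, of index $n$, gives this solution with an error $O(n^\tau)$ times the size of that term, where $\tau<1/2$. Examples show that $\tau$ can be arbitrarily close to $1/2$, so the classical least term rule is false in general. We also determine when these estimates give a one-to-one correspondence between formal and true solutions.
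\end{abstract}

\section{Introduction and Main Results}

The aim of this paper is to find how closely a true solution of a differential system can follow a divergent formal solution along a ray, and to what extent this determines the true solution. No genericity assumption is made.

Closeness is measured as in Costin and Kruskal \cite{CK1}. If $f$ has the asymptotic series $\tilde f=\sum_{j\ge0}f_jx^{-j}$ as $x\to+\infty$, put
\begin{equation}\label{weight}
R_nf(x)=f(x)-\sum_{j<n}f_jx^{-j},\qquad w_f(n)=\sup_{x\ge x_1}x^n|R_nf(x)|,
\end{equation}
where $x_1$ is large. The \emph{weight} $w_f$ is the best bound on the remainders that is uniform in $x$. For example, all the solutions $e^{-x}(\mathrm{Ei}(x)+C)$ of $y'+y=1/x$ have the series $\sum_{n\geq1}\Gamma(n)x^{-n}$. Only the one with $C=0$ has $w(n)\sim a_*\sqrt n\,\Gamma(n)$, where
\begin{equation}\label{astar}
a_*=\max_{\xi\ge0}\cD(\xi)=\cD(\xi_*)=0.765\ldots,\qquad \cD(\xi)=e^{-\xi^2/2}\int_0^\xi e^{t^2/2}dt .
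\end{equation}
It is also the only one that differs from the series, truncated at its least term, by no more than the order of that term.

In \cite{CK1} this picture is extended to scalar first order equations and to second order linear equations with distinct characteristic roots. The coefficients need not be analytic. The outcome is a one-to-one correspondence between formal and true solutions; systems and higher order equations are left open (Comment 6 there). In \cite{CK2} the least term estimate is proved, by Borel summation, for analytic nonlinear systems of rank one with nonzero, nonresonant eigenvalues, and resonance is discussed through examples. For analytic linear equations, fine re-expansions of the remainder are known in second order \cite{OO,MW} and in rank one with distinct eigenvalues \cite{OD}. For general analytic equations one knows the Gevrey order of formal solutions \cite{Ra,Ma,Si}, the existence of true solutions with Gevrey asymptotics \cite{RS}, and multisummability \cite{Br}. These general results do not measure the truncation error against the least term.

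Here we allow any dimension, any rank, several exponential levels and arbitrary Jordan blocks. Section 2 contains the estimates on divergent series, Section 3 the proofs of the positive results, and Section 4 two counterexamples. Several tools come from earlier work. The linearization of late terms goes back to Bender \cite{Be}. Their representation by Cauchy--Heine integrals is used in \cite{Im,OO,BIS}. The scale $\sqrt n$ around the least term is Berry's \cite{Berry}, and the arguments that produce $a_*$ are adapted from \cite{CK1}.

\medskip
Consider the system
\begin{equation}\label{sys}
y'=x^pF(x,y),\qquad x\ge x_0,\quad y\in\CC^d,
\end{equation}
where $p\ge0$ is an integer. Other rays are reduced to this one by a rotation. The function $F$ is measurable in $x$ and holomorphic in $y$ in a polydisc about $0$. It has an expansion $\tilde F=\sum F_j(y)x^{-j}$, uniform in $y$, and $w_F(n)<\infty$ is defined by (\ref{weight}) with the supremum taken over $y$ as well. Let $\tilde y=\sum_{n\ge1}y_nx^{-n}$ be a formal solution. True solutions are absolutely continuous and defined for large $x$. We write $|\cdot|$ for the Euclidean norm, $\lesssim$ for an inequality up to a constant factor, and $\asymp$ for $\lesssim$ in both directions.

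By the Hukuhara--Turrittin theorem (see \cite[Ch.~3]{PS}), the formal variational equation $v'=x^p\partial_y\tilde F(x,\tilde y)v$ has a formal fundamental matrix
\begin{equation}\label{HT}
\tilde T(x)\,x^Je^{-Q(x)} .
\end{equation}
Here $\tilde T$ is an invertible matrix of formal Laurent series in $x^{-1/\nu}$ for some integer $\nu\geq1$, $J$ is a constant Jordan matrix, and $Q$ is diagonal and commutes with $J$. The diagonal entries $q$ of $Q$, which we call the \emph{exponents}, are polynomials in $x^{1/\nu}$ without constant term.

A positive sequence $\sigma$ is a \emph{regular weight} if $\sigma_n=e^{G(n)}$ for large $n$, where
\begin{equation}\label{reg}
G(s)=\gamma s\log s+\sum_{j}b_js^{\beta_j}+b'\log s+b''\log\log s+b'''.
\end{equation}
The sum is finite, all constants are real, $\gamma>0$ and $0<\beta_j\le1$. For large $x$ define
\[
G'(s_x)=\log x,\quad n_x=\lfloor s_x\rfloor,\quad E(x)=e^{G(s_x)}x^{-s_x},\quad \cE(x)=\sqrt{n_x}\,E(x).
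\]
Thus $E(x)\sim\sigma_{n_x}x^{-n_x}$ is the least term of $\sum\sigma_nx^{-n}$. Our only assumption is that, for some regular weight $\sigma$,
\begin{equation}\label{H}\tag{H}
y_n=O(\sigma_n),\qquad w_F(n)=O(n^{-N}\sigma_n)\ \text{ for every }N .
\end{equation}

\begin{Th}\label{T1}
Assume (\ref{H}). There are a solution $y$ of (\ref{sys}) asymptotic to $\tilde y$, and constants $\tau\in[0,\frac12)$ and $B$, with the following properties.

i) $R_{n_x}y(x)=O(n_x^\tau E(x))$. One can take $\tau=0$ if every exponent with a positive leading coefficient has real coefficients.

ii) With $L_n=\sup_{j\ge n/2}|y_j|/\sigma_j$, for all large $n$,
\begin{equation}\label{main}
w_y(n)\le\big(a_*L_nG''(n)^{-1/2}+Bn^\tau\big)\sigma_n ,
\end{equation}
where $G''(n)^{-1/2}\sim\sqrt{n/\gamma}$. If no exponent has a positive leading coefficient, then $w_y(n)=O(\sigma_n)$.

iii) If $\limsup|y_n|/\sigma_n>0$, there is a regular weight $W$, with $\sigma_n\lesssim W_n\lesssim\sqrt n\,\sigma_n$, such that $\Lambda(f):=\limsup_n w_f(n)/W_n$ satisfies
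\[
0<\inf_f\Lambda(f)\le\Lambda(y)<\infty .
\]
The infimum is over all functions $f$ asymptotic to $\tilde y$.
\end{Th}

The next result shows that $\sigma$ can be chosen to be the exact size of the coefficients. In particular, all of Theorem \ref{T1} applies to every divergent formal solution of every analytic system (\ref{sys}).

\begin{Th}\label{T2}
i) Let $w_F(n)=O(\omega_n)$, with $\omega$ regular. Then either $y_n=O(n^K\omega_n)$ for some $K$, or (\ref{H}) holds with a regular weight $\sigma$ such that $\limsup|y_n|/\sigma_n=1$.

ii) If $F$ is analytic at $(\infty,0)$ and $\tilde y$ diverges, such a weight $\sigma$ always exists.
\end{Th}

We turn to terms beyond all orders. For $C\in\CC^d$ put $\phi_C=Tx^Je^{-Q}C$, where $T$ is a sufficiently long partial sum of $\tilde T$. Lengthening $T$ multiplies $\phi_C$ by $I+o(1)$. Hence the spaces
\[
\cM_1=\{C:\phi_C=O(\cE)\},\qquad \cM_0=\{C:\phi_C=o(\cE)\}
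\]
depend only on $\sigma$ and on the formal data (\ref{HT}). For $C\in\cM_1$ we write
\[
y\simeq\tilde y+\phi_C\quad\text{if}\quad R_{n_x}y-\phi_C=o(\cE).
\]
By Lemma \ref{Lsum} below, $y-\phi_C$ then satisfies (\ref{main}) with $o(\sqrt n)$ in place of $Bn^\tau$.

\begin{Th}\label{T3}
Assume (\ref{H}).

i) Every solution asymptotic to $\tilde y$ with weight $O(\sqrt n\,\sigma_n)$ satisfies $y\simeq\tilde y+\phi_C$ for some $C\in\cM_1$, unique modulo $\cM_0$. Every $C\in\cM_1$ occurs.

ii) This correspondence is one-to-one if and only if $\cM_0=\{0\}$. Otherwise each $C$ is shared by a family of solutions with $\dim\cM_0$ complex parameters.
\end{Th}

One might hope to have $\tau=0$ in Theorem \ref{T1}~i), and $\Lambda(y)=\inf\Lambda$ in Theorem \ref{T1}~iii), for all equations. Both statements are false.

\begin{Th}\label{T4}
i) For every $\tau<\frac12$ there is a first order linear equation with rational coefficients, and with $|y_n|\sim\sigma_n$ for a regular $\sigma$, such that every solution satisfies
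\[
|R_ny(x)|\ge n^\tau|y_n|x^{-n}\qquad\text{for $x$ large and }|n-n_x|\le\sqrt{n_x}.
\]
This range of $n$ contains the index of the least term.

ii) There is a linear system with rational coefficients, $d=2$, $p=0$ and distinct eigenvalues, for which $\Lambda(y)>\inf_f\Lambda(f)$ for every solution $y$ asymptotic to $\tilde y$.
\end{Th}

\noindent{\em Comments.}

1.) If $p=0$ and $\partial_yF_0(0)$ is diagonalizable, the exponents have the form $\lambda x$, so $\tau=0$. The least term estimate of \cite{CK2} for the power series solution therefore holds with resonant, repeated or zero eigenvalues, and with nonanalytic coefficients. Theorem \ref{T4}~i) shows that some restriction on the exponents is needed.

2.) Proposition \ref{Pexact} gives $\Lambda(y)=\inf\Lambda$ in the two principal cases. For the systems of Comment 1, the only case left out is a tie between a contribution for which the ray is a Stokes line and one for which it is not. The example in Theorem \ref{T4}~ii) is such a tie.

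3.) For the equations of \cite{CK1} one has $\cM_0=\{0\}$, and we recover the existence, uniqueness and weights of the solution attached to each power series. For linear systems of higher dimension, Corollary \ref{Clin} decides uniqueness from the formal solutions. When $\cM_0\ne\{0\}$, the weights of the solutions with $C=0$ differ by $o(\sqrt n\,\sigma_n)$, so no choice of the coefficient of $\sqrt n$ in (\ref{main}) separates them.

4.) The exponential gap between $w_F$ and $\sigma$ assumed in \cite{CK1} is weakened in (\ref{H}). Some gap is necessary. For $y'+y=(1+e^{-x})/x$ we have $y_n=\Gamma(n)$ and $w_F(n)\asymp n^{-1/2}\Gamma(n)$, and the solutions $e^{-x}(\mathrm{Ei}(x)+\log x+C)$ all violate (\ref{main}).

5.) Theorem \ref{T3} concerns the exponentials that are $O(\cE)$. We do not construct sums of complete nonlinear transseries.

\section{Estimates for regularly divergent series}

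For a regular weight, $G''(s)\sim\gamma/s$ and $G'''(s)\sim-\gamma/s^2$. Also $n_x^\gamma\asymp x$ and $e^{G(n+a)}\asymp n^{\gamma a}\sigma_n$. If $f_j=O(\sigma_j)$, a bounded range of $x$ contributes $o(\sigma_n)$ to $w_f(n)$, so the choice of $x_1$ will not matter.

The ratio of two regular weights is eventually monotone. Write $\sigma\preceq\sigma^*$ if $\sigma_n=O(n^K\sigma_n^*)$ for some $K$. This is a total preorder, and its strict form $\sigma\prec\sigma^*$ means $n^K\sigma_n=o(\sigma_n^*)$ for all $K$. For weights equivalent under $\preceq$, the functions $G'$ differ by $O(1/s)$ and the indices $n_x$ by $O(1)$.

We have $E(x)\le e^{G(s)}x^{-s}$ for all large $s$. Taking $s=n+a$ in one direction, and $n=n_x$ in the other, we see that for a function $g$ with zero asymptotic series
\begin{equation}\label{flat}
g=O(x^aE)\iff w_g(n)=O(n^{\gamma a}\sigma_n),
\end{equation}
and likewise with $o$. Taking $s=n\pm K\sqrt n/\gamma$ with $K>0$ fixed gives, as $n\to\infty$,
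\begin{equation}\label{window}
x^nE(x)\le\big(e^{-K^2/2\gamma}+o(1)\big)\sigma_n\quad\text{if}\quad\sqrt n\,|\log x-G'(n)|\ge K .
\end{equation}

The first lemma is a version of \cite[Prop.~3.1]{CK1}.

\begin{Le}\label{Lsum}
Let $f_j=O(\sigma_j)$ and $L_n=\sup_{j\ge n/2}|f_j|/\sigma_j$.

i) If $R_{n_x}f=O(n_x^\tau E)$ with $\tau\ge0$, then $f$ satisfies (\ref{main}) for some $B$. If $R_{n_x}f=o(\cE)$, it does so with $o(\sqrt n)$ in place of $Bn^\tau$.

ii) There is a smooth function $z\sim\tilde f$ with $z'\sim\tilde f'$, $w_z(n)=O(n^{1/2}\sigma_n)$ and $w_{z'}(n)=O(n^{3/2}\sigma_n)$.
\end{Le}

\begin{proof}
i) The difference $R_nf-R_{n_x}f$ is, up to sign, the sum of the terms $f_jx^{-j}$ with $j$ between $n$ and $n_x$. The contribution of $R_{n_x}f$ to $w_f$ is bounded as in (\ref{flat}).

The function $\Phi(s)=G(s)-s\log x$ is convex, with its minimum at $s_x$. The terms with $j<n/2$, if any, are exponentially small compared to $e^{\Phi(n)}=\sigma_nx^{-n}$. The others add up to at most $L_n(I+O(1))e^{\Phi(n)}$, where
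\[
I=\Big|\int_{s_x}^ne^{\Phi(s)-\Phi(n)}ds\Big| .
\]
Let $g=G''(\max(n,s_x))$. On the interval of integration $\Phi''\ge g$, so
$\Phi(n)-\Phi(s)\ge\frac g2[(n-s_x)^2-(s-s_x)^2]$, and $I\le a_*g^{-1/2}$. Bounding $\Phi$ by its chord gives a second estimate,
\begin{equation}\label{chord}
I\le\frac{|n-s_x|}{\Phi(n)-\Phi(s_x)}\le\frac2{g|n-s_x|}\lesssim1+\frac n{|n-s_x|}.
\end{equation}
For a large fixed $K$, (\ref{chord}) gives $I\le a_*G''(n)^{-1/2}$ when $s_x>n+K\sqrt n$. For $s_x\le n+K\sqrt n$ the first estimate gives $I\le a_*G''(n)^{-1/2}+O(1)$.

ii) Put $z(x)=\sum_j\chi(j-s_x)f_jx^{-j}$, where $\chi$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $ds_x/dx=O(s_x/x)$, we have $R_{n_x}z=O(E)$ and $R_{n_x}z'=O(n_xE)$. Apply i) with the weights $\sigma_n$ and $n\sigma_n$.
\end{proof}

For nonlinear operations it is convenient to use other weights. Call $\mu$ \emph{admissible}, with \emph{ratios} $\rho_n$, if
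\[
\mu_n=(n+1)^{-2}\rho_0\cdots\rho_{n-1},\qquad 0<\rho_0\le\rho_1\le\cdots .
\]
Every regular weight is, for large $n$, a constant multiple of an admissible one. Put $\|f\|_\mu=\sup_n w_f(n)/\mu_n$ for a function, and $\|\tilde f\|_\mu=\sup_n|f_n|/\mu_n$ for a formal series. If there are parameters, the supremum is taken over them too.

\begin{Le}\label{Lalg}
Let $H(x,u)$ be holomorphic in $u$ in the polydisc of radius $r$ in $\CC^d$. The following hold for functions and for formal series.

i) If $\|u\|_\mu\le r/32$, then $\|H(x,u(x))\|_\mu\le2^d\|H\|_\mu$.

ii) For regular $\sigma$, products of functions of weight $O(\sigma)$ have weight $O(\sigma)$. So does $H(x,u(x))$, if $H$ and $u$ have weight $O(\sigma)$ and $u_0=0$.
\end{Le}

\begin{proof}
We have $|f_j|\le w_f(j)$ and $R_n(fg)=\sum_{j<n}f_jx^{-j}R_{n-j}g+gR_nf$. Hence $w_{fg}(n)\le\sum_{j\le n}w_f(j)w_g(n-j)$. Since the ratios are nondecreasing,
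\[
\sum_{j\le n}\mu_j\mu_{n-j}\le\mu_n\sum_{j\le n}\frac{(n+1)^2}{(j+1)^2(n-j+1)^2}\le16\mu_n .
\]
Thus $\|fg\|_\mu\le16\|f\|_\mu\|g\|_\mu$. By Cauchy's inequalities the Taylor coefficients of $H$ satisfy $\|H_{\mathbf m}\|_\mu\le r^{-|\mathbf m|}\|H\|_\mu$, and summing gives i).

For ii), take $\mu\asymp\sigma$ and replace $\rho_n$ by $\max(\rho_n,\lambda)$. This multiplies $\mu_n$, $n\ge1$, by a bounded factor which is at least $\lambda/\rho_0$. Since $w_u(0)\le w_u(1)/x_1$, the norm $\|u\|_\mu$ becomes as small as we wish when $\lambda$ and $x_1$ are large.
\end{proof}

We now describe the series from which all formal solutions will be built. A \emph{mode} is a quadruple $\iota=(q,\theta,r,m)$, where
\[
q(t)=c_kt^k+\dots+c_1t\ \ (k\ge1),\qquad\theta\in(-\pi,\pi],\qquad c_ke^{ik\theta}>0,
\]
$r\in\CC$, and $m\ge0$ is an integer. Let $\Gamma_\theta$ go from $1$ to $e^{i\theta}$ along the unit circle, and then radially to infinity. Put
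\[
\phi(t)=e^{-q(t)}t^r\log^mt,\qquad a(n)=\int_{\Gamma_\theta}\phi(t)t^{n-1}dt .
\]
For large $s$ let $t_s$ be the root of $tq'(t)=s$ whose argument $\vartheta_s$ tends to $\theta$. Then $s^{-1/k}t_s$ is a convergent power series in $s^{-1/k}$. Consequently
\[
\delta=\lim_{s\to\infty}\sqrt s\,\vartheta_s\in[-\infty,\infty]
\]
exists. The mode is \emph{tangent} if $\delta$ is finite, which forces $\theta=0$, and \emph{transversal} otherwise. Set
\[
W_\iota(n)=|a(n)|\min\big(\sqrt n,1/|\vartheta_n|\big).
\]

For $\theta\ne0$ and $x\geq2$, let $\cC[\phi](x)=\int_{\Gamma_\theta}\phi(t)(x-t)^{-1}dt$. For $\theta=0$, let $\cC^\pm$ be the same integral over $\Gamma_{\pm\epsilon}$, with $\epsilon>0$ small, and let $\cC=\kappa\,\cC^++(1-\kappa)\cC^-$. The constant $\kappa$ is chosen in the next lemma. In all cases $f=\cC[\phi]$ is asymptotic to $\sum_{n\ge1}a(n)x^{-n}$. For any Laurent polynomial $b$,
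\begin{equation}\label{comm}
\cC[\phi]'=\cC[\phi']+\frac{\phi(1)}{x-1},\qquad b\,\cC[\phi]-\cC[b\phi]\ \text{ is a Laurent polynomial}.
\end{equation}

\begin{Le}\label{Lmode}
i) We have $a(n)\sim\sqrt{2\pi/kn}\;\phi(t_n)t_n^n\sim\mathrm{const}\cdot e^{\Psi(n)}$, where
\[
\Psi(s)=\frac sk\log s+\sum_{j=1}^kb_js^{j/k}+\Big(\frac rk-\frac12\Big)\log s+m\log\log s .
\]
Here $\Im b_k=\theta$ and $\Psi'(s)=\log t_s+O(1/s)$. The function $\Psi$ determines the mode.

One can choose $\kappa$, depending only on $q$, so that $w_f=O(W_\iota)$ and the following hold.

ii) For a transversal mode, uniformly in $x\ge2$,
\[
x^nR_nf(x)=\frac{a(n)(1+o(1))}{1-t_n/x}\qquad(n\to\infty).
\]

iii) For a tangent mode, if $\sqrt n\log(|t_n|/x)\to\xi$, then $x^nR_nf(x)=\sqrt n\,a(n)(P(\xi)+o(1))$, where $\xi P(\xi)\to-1$ as $\xi\to\pm\infty$.

iv) If $|t_n|=x(1+O(1/n))$, then $x^nR_nf(x)=O(n^\tau a(n))$ for some $\tau<\frac12$. One can take $\tau=0$ if $\theta\ne0$ or if $q$ has real coefficients.
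\end{Le}

\begin{proof}
On each path the remainder is given by
\begin{equation}\label{rem}
x^nR_nf(x)=\int\frac{\phi(t)t^n}{1-t/x}\,\frac{dt}t .
\end{equation}
Put $D_n=\sum_jj^2c_jt_n^j=kn(1+O(n^{-1/k}))$, $t=t_ne^v$ and $v=u|D_n|^{-1/2}$. Then $\phi(t)t^n=\phi(t_n)t_n^ng_n(u)$, with
\begin{equation}\label{gn}
g_n(u)=e^{rv}\Big(1+\frac v{\log t_n}\Big)^m\exp\Big(-\sum_{j=1}^kc_jt_n^j(e^{jv}-1-jv)\Big).
\end{equation}
For real $v$ the numbers $e^{jv}-1-jv$ are nonnegative and increase with $j$. Moreover $c_kt_n^k\sim n/k$, and $c_jt_n^j=o(n)$ for $j<k$. So the real part of the sum in (\ref{gn}) is at least $\frac n{2k}(e^{kv}-1-kv)$. Moving $u$ to a fixed line $\Im u=\eta$ changes the sum by $O(1+\sqrt n\,|e^{k\Re v}-1|)$, which is at most half of this lower bound plus a constant. On such a line, therefore, $|g_n(u)|\lesssim e^{-2|u|}$ for large $n$. Taylor expansion for $|u|\le\log n$ now gives
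\begin{equation}\label{gauss}
\int_{\Im u=\eta}|g_n(u)-e^{-u^2/2}|\,|du|=O(\epsilon_n),\qquad\epsilon_n=n^{-1/2}+|\arg D_n| .
\end{equation}
We shall move the rays of integration onto such lines, without crossing the pole $t=x$. The arc of the unit circle contributes $O(1)$, and the part of the line with $|t|<1$ is also negligible.

$\bullet$ The first formula in i) follows from (\ref{gauss}). The function $\psi(s)=s\log t_s-q(t_s)$ has derivative $\log t_s$, and
\[
\psi(s)=\frac sk\log s+\sum_{j=0}^kb_js^{j/k}+O(s^{-1/k}),
\]
where the expansion is convergent and can be differentiated. This gives the stated form of $\Psi$. Conversely, $\Psi$ determines $k,\theta,r,m$, and it determines $\log t_s$ up to $O(s^{-1-1/k})$. If $q$ and $q^*$ give the same $\Psi$, it follows that $t_s(q-q^*)'(t_s)=O(s^{-1/k})$, so $q=q^*$.

$\bullet$ Let the mode be transversal. Then $|\vartheta_n|\asymp n^{-\beta}$ with $0\le\beta<\frac12$, and $\beta=0$ if $\theta\ne0$. For $\theta=0$ take $\kappa=1$ if $\delta>0$ and $\kappa=0$ if $\delta<0$. We can then use the line $\eta=0$ in (\ref{rem}). On it $|x-t|\gtrsim|\vartheta_n|\max(x,|t|)$, so
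\[
\Big|\frac{1-t_n/x}{1-t/x}-1\Big|=\frac{|t-t_n|}{|x-t|}\lesssim\frac{|u|e^{|v|}}{\sqrt n\,|\vartheta_n|}.
\]
Integrating against $|g_n|$ proves ii). The bound on $w_f$ follows, and so does iv), with $\tau=\beta$.

$\bullet$ Let the mode be tangent. For $f^\pm=\cC^\pm[\phi]$ use the line $\Im u=\pm\eta$, where $\eta=\sqrt k|\delta|+2$. On it $|1-t/x|\gtrsim n^{-1/2}$ for all $x$, which bounds $w_f$ for any $\kappa$. Put $\zeta_n=|D_n|^{1/2}\log(t_n/x)$. The function $(1-e^z)^{-1}+z^{-1}$ is bounded for $|\Im z|\le1$, so (\ref{rem}) and (\ref{gauss}) give
\[
x^nR_nf^\pm(x)=-\phi(t_n)t_n^n\big(I^\pm(\zeta_n)+O(\epsilon_n)\big),\qquad I^\pm(\zeta)=\int_{\Im u=\pm\eta}\frac{e^{-u^2/2}}{u+\zeta}\,du .
\]
Since $I^--I^+=2\pi ie^{-\zeta^2/2}\ne0$, we can choose $\kappa$ so that $I=\kappa I^++(1-\kappa)I^-$ vanishes at $\zeta=i\sqrt k\,\delta$. Then iii) holds with $P(\xi)=-\sqrt{k/2\pi}\,I(\sqrt k(\xi+i\delta))$, because $\zeta I(\zeta)\to\sqrt{2\pi}$ as $\Re\zeta\to\pm\infty$.

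In the situation of iv), both $\zeta_n-i\sqrt k\,\delta$ and $\epsilon_n$ are $O(n^{-\beta})$ for some $\beta\in(0,\frac12]$, which gives $\tau=\frac12-\beta$. If $q$ is real, so are $t_n$ and $D_n$, and we can take $\beta=\frac12$.
\end{proof}

In particular $|a(n)|$ and $W_\iota(n)$ are asymptotic to regular weights. We indicate the mode by a subscript when several are present. Different modes cannot cancel each other:

\begin{Le}\label{Lcancel}
For finitely many modes with distinct functions $\Im\Psi_\iota$, and any $v_\iota\in\CC^d$,
\[
\limsup_n\Big|\sum_\iota v_\iota e^{i\Im\Psi_\iota(n)}\Big|^2\ge\sum_\iota|v_\iota|^2 .
\]
For any distinct modes and nonzero $v_\iota$, the ratio $|\sum_\iota v_\iota a_\iota(n)|/\max_\iota|a_\iota(n)|$ has a finite positive upper limit.
\end{Le}

\begin{proof}
Let $\varphi\neq0$ be the difference of two of the phases. Taking logarithmic means of the square, it is enough to show that $\sum_{n\le N}e^{i\varphi(n)}/n=o(\log N)$. We have $\varphi'\to\theta_0$ with $|\theta_0|<2\pi$. If $\theta_0\ne0$, use $e^{i\varphi(n+1)}=e^{i\theta_0}e^{i\varphi(n)}+o(1)$. If $\theta_0=0$, the sum differs by $O(1)$ from $\int^Ne^{i\varphi(s)}ds/s$. This integral is bounded, by an integration by parts, since $1/(s\varphi'(s))$ is bounded and eventually monotone.

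For the second statement, the modes of maximal size have the same $\Re\Psi$, hence distinct $\Im\Psi$, and the other modes are negligible.
\end{proof}

\section{Proofs and further results}

We first remove the ramification in (\ref{HT}). The substitution $x=z^\nu$ gives a system of the same form with $\nu=1$. The coefficient of $z^{-\nu n}$ in its formal solution is $y_n$, the other coefficients vanish, and $e^{G(n/\nu)}$ is asymptotic to a regular weight. Truncations at the least term in the two variables differ by a bounded number of terms. The weights $w^z_f$ in the variable $z$ satisfy
\[
w_f^z(\nu n)=w_f(n),\qquad w_f^z(\nu n-j)\le2w_f(n-1)^{j/\nu}w_f(n)^{1-j/\nu}\quad(0\le j<\nu),
\]
because $x^{n-1}|R_nf|\le2w_f(n-1)$. So the hypotheses and conclusions of Theorems \ref{T1}--\ref{T3} carry over between the two variables. The exception is the constant in (\ref{main}), but (\ref{main}) follows from Theorem \ref{T1}~i) by Lemma \ref{Lsum}, applied in the original variable.

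From now on $\nu=1$. Shifting $J$ by an integer, we assume that $\tilde T$ has no positive powers of $x$. Let $c\ge0$ be such that $\tilde T^{-1}=O(x^c)$.

\begin{Le}\label{Lprep}
Given an integer $N\ge2$, put $M=N+c+p$. For sufficiently long partial sums $S$ of $\tilde y$ and $T$ of $\tilde T$, the substitution $y=S+x^{-M}Tu$ turns (\ref{sys}) into
\begin{equation}\label{prep}
\cL u:=u'+\Big(Q'-\frac{J+M}x\Big)u=x^{-N}H(x,u),
\end{equation}
and $\tilde y$ into a series $\tilde u=O(1/x)$. The function $H$ is bounded and holomorphic in the unit polydisc. There is a $K$ such that $w_F(n)=O(\omega_n)$, with $\omega$ regular, implies $w_H(n)=O(\omega_{n+K})$. If $F$ is analytic at infinity, so is $H$.
\end{Le}

\begin{proof}
With $v=x^{-M}Tu$, the right side of (\ref{prep}) is
\begin{align*}
&x^MT^{-1}\big[x^pF(x,S)-S'\big]+\big[T^{-1}(x^p\partial_yF(x,S)T-T')+Q'-J/x\big]u\\
&\qquad+x^{M+p}T^{-1}\big[F(x,S+v)-F(x,S)-\partial_yF(x,S)v\big].
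\end{align*}
The first two terms are $O(x^{-N})$ if $S$ and $T$ are long enough, and the third is $O(x^{p+c-M})=O(x^{-N})$. By Lemma \ref{Lalg}, $F(x,S+v)$ has weight $O(\omega)$, uniformly in $u$. The other factors are meromorphic at infinity, and a power of $x$ only shifts the index of a weight.
\end{proof}

\begin{Le}\label{Lgreen}
Let $\sigma$ be regular and $a$ real. For large $x_1$, the operator $\cL$ has a linear right inverse $\cK$ on $[x_1,\infty)$ such that $|g|\le x^{a-2d}E$ implies $|\cK g|\lesssim x^aE$. The constant is independent of $x_1$.
\end{Le}

\begin{proof}
Consider a scalar equation $v'+(q'-r/x)v=g$ with $|g|\le x^{b-2}E$, and put $\Theta(x)=|e^{q(x)}x^{-r}|x^bE(x)$. Then
\[
x\Theta'/\Theta=\Re(xq'(x))-\Re r+b-s_x .
\]
With $x=e^{G'(s)}$ this is a logarithmico-exponential function of $s=s_x$. Such a function is eventually of one sign or zero \cite{Ha}, so $\Theta$ is eventually monotone. In the formula $v(x)=\int^xe^{q(t)-q(x)}(x/t)^rg(t)\,dt$, integrate from $\infty$ if $\Theta$ is nonincreasing and from $x_1$ otherwise. In both cases $|v|\le x^bE\int_{x_1}^\infty t^{-2}dt\le x^bE$. Since $\cL$ is triangular, we apply this at most $d$ times in succession.
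\end{proof}

Next we study the recurrence for the coefficients of $\tilde u$. Let $\tilde h=x^{-N}\tilde H(x,\tilde u)$. On a Jordan block, $Q$ is a scalar $q=\sum_{j\le k}c_jx^j$ and $J+M=r+J_0$, with $J_0$ nilpotent. The corresponding components satisfy
\begin{equation}\label{rec}
\sum_{j=1}^kjc_ju_{n+j}-(n+r+J_0)u_n=h_{n+1}.
\end{equation}
If $q=0$, this gives $|u_n|\lesssim|h_{n+1}|$ for large $n$. If $q\ne0$, integration by parts shows that for large $n$ the homogeneous recurrence has the $k$ matrix solutions
\[
A_\theta(n)=\int_0^{\infty e^{i\theta}}e^{-q(t)}t^{r+J_0}t^{n-1}dt,\qquad c_ke^{ik\theta}>0 .
\]
Let $a_\theta$ and $t_n$ belong to the mode $(q,\theta,r,0)$. The substitution leading to (\ref{gauss}) gives
\[
A_\theta(n+j)=a_\theta(n)\,t_n^j\,(I+o(1))\,t_n^{J_0}\qquad(j\text{ fixed}).
\]
So the block matrix $(A_\theta(n+j))_{0\le j<k,\,\theta}$ equals $\operatorname{diag}(n^{j/k})(V+o(1))\operatorname{diag}(A_\theta(n))$, where $V$ is an invertible block Vandermonde matrix. We can therefore define vectors $C_\theta(n)$ by
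\begin{equation}\label{var}
u_{n+j}=\sum_\theta A_\theta(n+j)C_\theta(n),\qquad0\le j<k .
\end{equation}
By (\ref{rec}), the sum $\sum_\theta A_\theta(n+1+j)(C_\theta(n+1)-C_\theta(n))$ vanishes for $0\le j<k-1$ and equals $h_{n+1}/(kc_k)$ for $j=k-1$.

Let $\alpha_\theta(n)\asymp n|a_\theta(n)|$ be a regular weight. Since $t_n^{\pm J_0}$ grows at most like a power of $\log n$, we obtain $|A_\theta(n)|\lesssim\alpha_\theta(n)$ and
\begin{equation}\label{varest}
\begin{split}
\alpha_\theta(n)|C_\theta(n)|&\lesssim n^2\max_{0\le j<k}|u_{n+j}|,\\
\alpha_\theta(n)|C_\theta(n+1)-C_\theta(n)|&\lesssim n^2|h_{n+1}| .
\end{split}
\end{equation}
The class of $\alpha_\theta$ under $\preceq$ depends only on $q$ and $\theta$.

\begin{Pro}\label{Pdec}
Assume (\ref{H}) and let $N_0\ge1$. There are finitely many distinct modes $\iota$, nonzero vectors $v_\iota$, and a solution $y\sim\tilde y$ such that
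\begin{equation}\label{dec}
y=\sum_\iota v_\iota f_\iota+g,\qquad w_g(n)=O(n^{-N_0}\sigma_n).
\end{equation}
Each $\phi_\iota$ occurs in the expansion of (\ref{HT}), and $\sigma\preceq|a_\iota|\lesssim\sigma$.
\end{Pro}

\begin{proof}
Let $\cA_a$ be the class of functions, or formal series, which after subtraction of a polynomial have weight, or coefficients, $O(n^{\gamma a}\sigma_n)$. Then $x\cA_a=\cA_{a+1}$. Use Lemma \ref{Lprep} with $N$ large. In this proof, $O(1)$ in a subscript or an exponent denotes a number independent of $N$; for example, $M-N=O(1)$. By (\ref{H}), $H$ belongs to every $\cA_a$.

$\bullet$ \emph{The formal decomposition.} We have $\tilde u\in\cA_{M+c}$, so $\tilde h\in\cA_{O(1)}$ by Lemma \ref{Lalg}. Choose $\lambda_n=n^{O(1)}\sigma_n$ with $|h_{n+1}|\lesssim n^{-4}\lambda_n$. By (\ref{varest}),
\[
|C_\theta(n+1)-C_\theta(n)|\lesssim n^{-2}\lambda_n/\alpha_\theta(n).
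\]
If $\lambda/\alpha_\theta$ is eventually nonincreasing, let $C_\theta=\lim C_\theta(n)$. Otherwise let $C_\theta=0$. In both cases $C_\theta(n)-C_\theta=O(\lambda_n/\alpha_\theta(n))$. Hence on each block $u_n=\sum_\theta A_\theta(n)C_\theta+O(\lambda_n)$.

Collect the blocks with the same $q$. For each pair $(q,\theta)$ we get a solution $U_{q,\theta}=x^{J+M}e^{-q}C_{q,\theta}$ of $\cL U=0$, and
\[
\tilde u=\sum_{q,\theta}\widetilde{\cC[U_{q,\theta}]}+\tilde z,\qquad\tilde z\in\cA_{O(1)} .
\]
The operator $\cC$ is the one attached to $(q,\theta)$. The change of the initial point of the integrals from $0$ to $1$ only adds a convergent series.

Expand each $x^{-M}TU_{q,\theta}$ into monomials. This gives finitely many distinct modes $\iota$ and nonzero vectors $v_\iota$. By (\ref{comm}),
\[
\tilde y-\sum_\iota v_\iota\tilde f_\iota\in\cA_{-M+O(1)} .
\]
For large $N$, Lemma \ref{Lcancel} and $y_n=O(\sigma_n)$ imply $a_\iota=O(\sigma)$. Also $\sigma\preceq|a_\iota|$, since $C_\theta\ne0$ only when $\lambda\lesssim\alpha_\theta$.

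$\bullet$ \emph{An approximate solution.} By Lemma \ref{Lsum}~ii) there is a function $z\sim\tilde z$ with $z,z'\in\cA_{O(1)}$. Put
\[
u^0=\sum_{q,\theta}\cC[U_{q,\theta}]+z,\qquad y^0=S+x^{-M}Tu^0 .
\]
By (\ref{comm}), $y^0-\sum v_\iota f_\iota\in\cA_{-M+O(1)}$. Lemma \ref{Lmode} gives $f_\iota\in\cA_{1/2\gamma}$. Hence $y^0\in\cA_{O(1)}$ and $u^0\in\cA_{M+O(1)}$, and Lemma \ref{Lalg} gives $x^{-N}H(x,u^0)\in\cA_{O(1)}$.

Again by (\ref{comm}), $\cL\,\cC[U_{q,\theta}]$ is a rational function, so $\cL u^0\in\cA_{O(1)}$. The residual $\varepsilon=\cL u^0-x^{-N}H(x,u^0)$ thus lies in $\cA_{O(1)}$. Its asymptotic series is zero, because $u^0\sim\tilde u$. By (\ref{flat}), $\varepsilon=O(x^{a-2d}E)$ with $a=O(1)$.

$\bullet$ \emph{The correction.} The function $u^0+v$ solves (\ref{prep}) if
\[
v=\cK\big(-\varepsilon+x^{-N}[H(x,u^0+v)-H(x,u^0)]\big).
\]
Use the norm $\sup_{x\ge x_1}|v|/(x^aE)$ on continuous functions. The function $H$ is uniformly Lipschitz in $u$ near $0$. So, by Lemma \ref{Lgreen}, on a fixed large ball the right side has Lipschitz constant $O(x_1^{2d-N})$ when $N>2d$ and $x_1$ is large, and it has a fixed point there. Then $y=y^0+x^{-M}Tv$ solves (\ref{sys}), and $y-\sum v_\iota f_\iota\in\cA_{-M+O(1)}$. Taking $N$ large gives (\ref{dec}).
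\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $y$ from Proposition \ref{Pdec} with $N_0=1$. All the $|a_\iota|$ are equivalent to $\sigma$ under $\preceq$, so by Lemma \ref{Lmode}~i)
\begin{equation}\label{match}
\log|t_{\iota,n}|=G'(n)+O(1/n).
\end{equation}
Hence Lemma \ref{Lmode}~iv) applies at $n=n_x$. This proves i), since $\theta=0$ occurs only for exponents with a positive leading coefficient. Inequality (\ref{main}) follows by Lemma \ref{Lsum}. If $\theta\ne0$ for all the modes, then $W_\iota\asymp|a_\iota|$ and $w_y=O(\sigma)$. This proves ii).

In iii), at least one $|a_\iota|$ is $\asymp\sigma$. Let $W\asymp\max_\iota W_\iota$ be regular. Then $\sigma_n\lesssim W_n\lesssim\sqrt n\,\sigma_n$ and $\Lambda(y)<\infty$. Call a mode \emph{leading} if $W_\iota\asymp W$. The other modes, and $g$, have weight $o(W)$.

Distinct leading modes have distinct phases $\Im\Psi_\iota$. Indeed, if the phases agree, then the $\vartheta_n$ agree up to $O(1/n)$. The $|a_\iota|$ are then comparable, so the functions $\Psi_\iota$ coincide.

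Let $G_W$ and $E_W$ be the functions attached to $W$; (\ref{match}) holds with $G_W$ as well. Suppose that $\Lambda(f)\le\Lambda(y)$. Truncating both $f$ and $y$ at the least term of $W$ gives $|f-y|\le B_1E_W$ for large $x$, with $B_1=2\Lambda(y)+1$. By (\ref{window}),
\begin{equation}\label{outside}
x^n|f-y|\le\big(B_1e^{-K^2/2\gamma}+o(1)\big)W_n\quad\text{if}\quad\sqrt n\,|\log x-G_W'(n)|\ge K .
\end{equation}
Take $\log x=G_W'(n)-K/\sqrt n$. Lemma \ref{Lmode}~ii) and iii) give
\[
\frac{x^nR_ny(x)}{W_n}=\sum_{\iota\text{ leading}}v_\iota p_\iota(K)e^{i\Im\Psi_\iota(n)}+o(1).
\]
For a transversal mode $p_\iota$ is a nonzero constant, and for a tangent mode it is a nonzero multiple of $P(K)\sim-1/K$. By Lemma \ref{Lcancel} and (\ref{outside}), there is a $B_2>0$ such that
\[
\Lambda(f)\ge B_2/K-B_1e^{-K^2/2\gamma}
\]
for all large $K$. For a large enough $K$, the right side is positive and independent of $f$.
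\end{proof}

In the two principal cases the solution $y$ is exactly optimal. We keep the notation of the last proof, and the convention $\nu=1$.

\begin{Pro}\label{Pexact}
i) If all the leading modes are transversal, then $\Lambda(y)=\inf_f\Lambda(f)$.

ii) Suppose all the leading modes have $\delta=0$. Write $W_n=\sqrt{n/\gamma}\,\sigma^0_n$ and $\ell_n=\sum_{\iota\text{ leading}}v_\iota a_\iota(n)/\sigma_n^0$. Then
\[
\Lambda(y)=\inf_f\Lambda(f)=a_*\limsup|\ell_n| .
\]
If $|\ell_n|$ converges, a function $f$ attains the infimum if and only if $f-y=o(E_W)$.
\end{Pro}

\begin{proof}
It suffices to consider $f$ with $\Lambda(f)\le\Lambda(y)$.

i) Uniformly in $x$, $x^nR_ny(x)$ equals $\sum_{\text{leading}}v_\iota a_\iota(n)/(1-t_{\iota,n}/x)+o(W_n)$. Since $\sqrt n\,|\vartheta_n|\to\infty$, this changes by $o(W_n)$ when a point $x$ excluded from (\ref{outside}) is moved to the boundary of the excluded interval. So $w_y(n)\le w_f(n)+(B_1e^{-K^2/2\gamma}+o(1))W_n$ for every $K$.

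ii) Subtracting $g$ and the nonleading modes from both $y$ and $f$, we may assume that $y_n=\ell_n\sigma_n^0$. By Lemma \ref{Lmode}~iv), $R_{n_x}y=o(E_W)$. Lemma \ref{Lsum} then gives $\Lambda(y)\le a_*\limsup|\ell_n|$.

Since $\Im\Psi_\iota'(s)=o(s^{-1/2})$, we have $\ell_j=\ell_n+o(1)$ for $j-n=O(\sqrt n)$. Let $n=n_x$ and $n_\pm=n\pm\lfloor\xi_*\sqrt{n/\gamma}\rfloor$. The terms between $n$ and $n_\pm$ form a Riemann sum for the integral in (\ref{astar}), and
\[
\frac{x^{n_\pm}R_{n_\pm}f(x)}{W_{n_\pm}}=e^{-\xi_*^2/2}\,\frac{f-y}{E_W}\mp a_*\ell_n+o(1).
\]
By the parallelogram law,
\[
\Lambda(f)^2\ge\limsup_{x\to\infty}\big(a_*^2|\ell_{n_x}|^2+e^{-\xi_*^2}|f-y|^2/E_W^2\big).
\]
Together with (\ref{flat}), this proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The sequences $y_n$ and $u_n$ have the same majorants up to a power of $n$, whatever the value of $N$ in Lemma \ref{Lprep}.

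$\bullet$ \emph{A first bound.} Let $\mu_n=(n+1)^{-2}\lambda^n(n!)^{\gamma_1}$, where $\gamma_1\ge1$ is so large that $\omega\prec(n!)^{\gamma_1}$. Then $\|\tilde H\|_\mu$ is bounded uniformly in $\lambda\ge4$. We claim that $|u_n|\le\mu_n/32$ for all $n$ if $\lambda$ is large. This is clear for any bounded range of $n$, since $u_0=0$.

Suppose it holds for indices below a large $n$. The coefficients $h_j$ with $j\le n+1$ depend only on $u_1,\dots,u_{n-1}$. Lemma \ref{Lalg}~i), applied to the truncated series, bounds them by a constant times $\mu_{n-1}$. Solving (\ref{rec}) for the coefficient of highest index gives $|u_n|\lesssim n\mu_{n-1}\lesssim\mu_n/\lambda$, with constants independent of $\lambda$. This closes the induction.

$\bullet$ \emph{The candidates.} Let $\Sigma$ be the finite set consisting of $\omega$, of a regular weight comparable to this $\mu$, and of the $\alpha_\theta$ of all the blocks. Let $\sigma$ be a minimal element of $\Sigma$, under $\preceq$, such that $\omega\preceq\sigma$ and $y_n=O(n^K\sigma_n)$ for some $K$. If $\sigma\preceq\omega$, we have the first alternative in i). Otherwise (\ref{H}) holds after multiplying $\sigma$ by $n^K$.

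Suppose that $y_n$ is not $O(n^{-N_0}\sigma_n)$ for some $N_0\geq1$. Proposition \ref{Pdec} gives $y_n=\sum v_\iota a_\iota(n)+O(n^{-N_0}\sigma_n)$, and the error must then be $o(\max|a_\iota(n)|)$. By Lemma \ref{Lcancel},
\begin{equation}\label{exact}
0<\limsup_n\,|y_n|\big/\max_\iota|a_\iota(n)|<\infty ,
\end{equation}
which gives the second alternative.

It remains to exclude the possibility that $u_n=O(n^{-K}\sigma_n)$ for all $K$. Let $\sigma^-$ be a largest element of $\Sigma$ with $\sigma^-\prec\sigma$; then $\omega\preceq\sigma^-$. We shall show that $u_n=O(n^K\sigma_n^-)$ for some $K$, contradicting the minimality of $\sigma$.

$\bullet$ \emph{No intermediate growth.} Let $\gamma^-$ be the constant $\gamma$ of $\sigma^-$, and take $N$ with $(N-1)\gamma^-\ge4$. Let $\mu^+$ and $\mu^-$ be admissible and eventually proportional to $n^{-K}\sigma_n$ and $n^K\sigma_n^-$. For large $K$ we have $\|\tilde H\|_{\mu^-}<\infty$, and each $\alpha_\theta$ is of one of two kinds:
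\begin{itemize}
\item[(a)] $\sigma\preceq\alpha_\theta$, and $\mu^+/\alpha_\theta$ is eventually decreasing;
\item[(b)] $\alpha_\theta\preceq\sigma^-$, and $\mu^-/\alpha_\theta$ is eventually increasing.
\end{itemize}
Replacing the ratios $\rho_n^\pm$ by $\max(\rho^\pm_n,\lambda)$ with $\lambda$ large, we arrange that $\rho_n^-\le\rho_n^+$ for all $n$ and that $\|\tilde u\|_{\mu^+}\le1/64$.

For an integer $l$, let $\mu^l$ be the admissible weight with ratios
\[
\rho_n^l=\min\big(\rho_n^+,\max(\rho_n^-,\rho_l^+)\big).
\]
For $0<\epsilon\le1$ put $\mu=\max(\mu^l,\epsilon\mu^+)$. This weight is admissible, because a maximum of log-convex sequences is log-convex. Its ratios lie between $\rho_n^-$ and $\rho_n^+$, and $\mu_n=\mu_n^+$ for $n\le l$. We claim that, for large $l$ and all $\epsilon$,
\begin{equation}\label{boot}
\|\tilde u\|_\mu\le1/32\quad\Longrightarrow\quad\|\tilde u\|_\mu\le1/64 .
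\end{equation}
The norm $\|\tilde u\|_\mu$ is continuous in $\epsilon$ and is at most $1/64$ at $\epsilon=1$. So (\ref{boot}) implies that it is at most $1/64$ for all $\epsilon$. Letting $\epsilon\to0$ gives $u=O(\mu^l)=O(\mu^-)$, as required.

To prove (\ref{boot}) we need only consider $n\ge l$. All constants below are independent of $l$ and $\epsilon$. By Lemma \ref{Lalg}~i),
\[
|h_{n+1}|\lesssim\mu_{n+1-N}\lesssim n^{-4}\mu_n .
\]
This settles the blocks with $q=0$. In case (a), (\ref{varest}) shows that $C_\theta(n)\to0$. Summing the differences from $n$ to $\infty$, and using that $\mu/\alpha_\theta$ decreases, gives $\alpha_\theta(n)|C_\theta(n)|\lesssim\mu_n/n$. In case (b), summing from $l$ to $n$, and using that $\mu/\alpha_\theta$ increases, gives
\[
\alpha_\theta(n)|C_\theta(n)|\lesssim\Big(\frac{l^2\max_{j<k}|u_{l+j}|}{\mu_l^+}+\frac1l\Big)\mu_n .
\]
The factor in parentheses tends to $0$ as $l\to\infty$. By (\ref{var}), $\sup_{n\ge l}|u_n|/\mu_n$ is at most $1/64$ for large $l$. This proves (\ref{boot}), and with it i).

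$\bullet$ \emph{The analytic case.} Now i) applies with $\omega_n=n^{\gamma_0n}$ for every $\gamma_0>0$. If the second alternative never occurs, then $u_n=O(n^{\gamma_0n})$ for every $\gamma_0>0$. We show that $\tilde u$ then converges.

Fix $\gamma_0$ with $\gamma_0k<1$ for all the degrees $k$. Take $\mu^+_n\asymp n^{\gamma_0n}$ admissible, and $\rho_n^-\equiv\lambda$. For large $\lambda$, after replacing $\rho^+_n$ by $\max(\rho_n^+,\lambda)$, we have $\|\tilde H\|_{\mu^-}<\infty$ and $\|\tilde u\|_{\mu^+}\le1/64$. Define $\mu^l$ and $\mu$ as before. If $\|\tilde u\|_\mu\le1/32$, solving (\ref{rec}) for $u_n$ gives, on each block,
\[
|u_n|\lesssim n^{-1}\Big(\sum_{1\le j\le k}|u_{n+j}|+|h_{n+1}|\Big)\lesssim n^{\gamma_0k-1}\mu_n .
\]
So (\ref{boot}) holds again for large $l$, and $u=O(\mu^l)$. The ratios of $\mu^l$ are now eventually constant, so $\tilde u$ and $\tilde y$ converge.
\end{proof}

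\begin{proof}[Proof of Theorem \ref{T3}]
Let $y^*$ be the solution of Theorem \ref{T1}; thus $y^*\simeq\tilde y$. Use Lemma \ref{Lprep} with $N>c+2d$, and let $u^*$ correspond to $y^*$. Put $a=M+c+1/(2\gamma)$, so that $x^aE\asymp x^{M+c}\cE$. Let $X$ be the space of continuous functions on $[x_1,\infty)$ with the norm $\sup|v|/(x^aE)$. The function $u^*+v$ is a solution exactly when
\[
\cL v=g(v):=x^{-N}\big[H(x,u^*+v)-H(x,u^*)\big].
\]
Let $\cK$ be given by Lemma \ref{Lgreen} for the index $a+2d-N$. On any given ball of $X$, for large $x_1$, the map $\cK g$ is a contraction with constant $O(x_1^{2d-N})$. Moreover $x^{-M}T\cK g(v)=O(x^{c+2d-N}\cE)=o(\cE)$.

If a solution $y$ has weight $O(\sqrt n\,\sigma_n)$, then $y-y^*=O(\cE)$ by (\ref{flat}). The corresponding $v$ lies in $X$, and $v-\cK g(v)$ is annihilated by $\cL$. So, for some $C$,
\begin{equation}\label{fix}
v=x^{J+M}e^{-Q}C+\cK g(v),\qquad y-y^*=\phi_C+o(\cE).
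\end{equation}
Hence $C\in\cM_1$ and $y\simeq\tilde y+\phi_C$. This relation clearly determines $C$ modulo $\cM_0$.

Conversely, if $C\in\cM_1$, then $x^{J+M}e^{-Q}C\in X$. For $C$ in a bounded set and $x_1$ large, the first equation in (\ref{fix}) has a unique solution in a fixed large ball. Different vectors $C$ give different solutions. Letting $C$ vary in a coset of $\cM_0$ gives the families in ii).

Finally, let $\cM_0=\{0\}$. Two solutions with $y\simeq\tilde y+\phi_C$ for the same $C$ satisfy the same equation (\ref{fix}) for a common large $x_1$. They therefore coincide.
\end{proof}

For linear systems the criterion becomes explicit. Let $Y'=A(x)Y$, where $d\ge2$, $w_A(n)=O(\kappa_0^nn!)$, and $A(\infty)$ has distinct eigenvalues $\lambda_1,\dots,\lambda_d$. Let $e^{\lambda_jx}x^{r_j}\tilde S_j$ be the formal solutions, normalized so that $\tilde S_j$ has a nonzero constant term. Put
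\[
\Delta_j=\min_{l\ne j}|\lambda_l-\lambda_j|,\qquad\beta_j=\max\{\Re(r_l-r_j):|\lambda_l-\lambda_j|=\Delta_j\}.
\]

\begin{Co}\label{Clin}
Suppose $\kappa_0\Delta_j<1$, and let $\sigma_n\sim\Delta_j^{-n}\Gamma(n+\beta_j)$. There is a solution $e^{\lambda_jx}x^{r_j}S_j$ with $S_j\sim\tilde S_j$ and $R_{n_x}S_j=O(E)$. It is the only solution with $S_j\simeq\tilde S_j$ if and only if there is no $l$ such that
\begin{equation}\label{hidden}
e^{(\lambda_l-\lambda_j)x}x^{r_l-r_j}=o\big(x^{\beta_j}e^{-\Delta_jx}\big).
\end{equation}
\end{Co}

\begin{proof}
Consider the system satisfied by $S_j$ minus its constant term. Its exponents are $(\lambda_j-\lambda_l)x$. The modes occurring in (\ref{HT}) have $m=0$ and $r=r_l-r_j-h$ with $h\geq0$ an integer. For these, $|a(n)|\asymp|\lambda_l-\lambda_j|^{-n}\Gamma(n+\Re r)=O(\sigma_n)$. Theorem \ref{T2} and (\ref{exact}) show that (\ref{H}) holds in both alternatives. Now apply Theorems \ref{T1} and \ref{T3}, noting that $\cE\asymp x^{\beta_j}e^{-\Delta_jx}$.
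\end{proof}

For $d=2$, (\ref{hidden}) never holds, which is the reason for the uniqueness in \cite{CK1}. In any dimension, suppose $\kappa_0\Delta_j<1$ and $\Re(\lambda_j-\lambda_l)<\Delta_j$ for all $j,l$. Then the corollary gives, by linearity, a one-to-one correspondence between all formal and all true solutions.

If instead $\Re(\lambda_j-\lambda_l)>\Delta_j$ for some pair, adding a multiple of the $l$-th solution changes the weight of $S_j$ by an amount exponentially smaller than $\sigma_n$. The asymptotic size of the weights then cannot identify the solution. This confirms the expectation in \cite[Comment 6]{CK1} that other comparisons are needed for systems.

\section{Failure of the least term rule and of exact optimality}

Both examples are built from modes with $m=0$. By (\ref{comm}), the function $f=\cC[e^{-q}t^r]$ satisfies the first order equation
\begin{equation}\label{first}
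f'+(q'(x)-r/x)f=\text{a rational function},
\end{equation}
whose right side is $O(x^{k-2})$.

\begin{proof}[Proof of Theorem \ref{T4} i)]
Take $j\ge2$, $k=2j-1$, and the mode
\[
q(t)=t^k+it^j,\qquad\theta=0,\qquad r=m=0 .
\]
By Lemma \ref{Lmode}~i), $|y_n|=|a(n)|$ is asymptotic to a regular weight. From $kt_n^k+ijt_n^j=n$ we get $|\vartheta_n|\asymp n^{-\beta}$, where
\[
\beta=1-\frac jk=\frac{j-1}{2j-1}<\frac12 .
\]
So the mode is transversal. For $|n-n_x|\le\sqrt{n_x}$ we have $\log(t_n/x)=i\vartheta_n+O(n^{-1/2})\sim i\vartheta_n$, and Lemma \ref{Lmode}~ii) gives
\[
|R_nf(x)|\asymp n^\beta|y_n|x^{-n}.
\]
The other solutions of (\ref{first}) are $f+Ce^{-q}$ with $C\ne0$. Formula (\ref{gn}), with $v=\log(x/t_n)$, gives
\[
|e^{-q(x)}|\asymp\sqrt n\,|y_n|x^{-n}\exp\big((1+o(1))\,kn\vartheta_n^2/2\big),
\]
which is much larger than $|R_nf(x)|$. Thus every solution has $|R_ny(x)|\gtrsim n^\beta|y_n|x^{-n}$. Finally, $\beta\to\frac12$ as $j\to\infty$.
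\end{proof}

The simplest case is $q=x^3+ix^2$. There the best solution misses the optimally truncated series by about $n^{1/3}$ times the least term.

\begin{proof}[Proof of Theorem \ref{T4} ii)]
Let $\varpi=e^{2\pi i/3}$. Let $f_1$ and $f_2$ belong to the modes $(t,0,i,0)$ and $(t/\varpi,2\pi/3,\frac12,0)$. Up to bounded terms, their coefficients are $\Gamma(n+i)$ and $\varpi^{n+1/2}\Gamma(n+\frac12)$. For small $\epsilon>0$ put
\[
y=(f_1+\epsilon f_2,\ \epsilon f_2).
\]
By (\ref{first}), $y$ solves a system of the required kind. Both modes are leading, and we can take $W_n\sim\sqrt n\,\Gamma(n)$. One homogeneous solution grows exponentially. So the solutions asymptotic to $\tilde y$ are $y+C\phi$, where $\phi=(\sqrt{2\pi}\,x^ie^{-x},0)$.

Write $x=n+\xi\sqrt n$. For bounded $\xi$, Lemma \ref{Lmode} and the Riemann sums used in Proposition \ref{Pexact} give, up to $o(1)$,
\[
\frac{x^nR_nf_1}{W_n}=n^i\cD(\xi),\qquad\frac{x^nR_nf_2}{W_n}=z_n:=\frac{\varpi^{n+1/2}}{1-\varpi},\qquad\frac{x^n\phi}{W_n}=(n^ie^{-\xi^2/2},0).
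\]
For all $x$, the last two quotients are bounded. By (\ref{chord}), the first is $O(1/|\xi|)+o(1)$. The numbers $z_n$ run through the vertices of an equilateral triangle with centre $0$, circumradius $1/\sqrt3$ and side $1$.

For any $C$, the number $|\cD(\xi)+Ce^{-\xi^2/2}|$ is at least $a_*$ at one of the points $\xi=\pm\xi_*$. The arguments of $n^{-i}z_n$ are dense in the circle. Therefore
\[
\Lambda(y+C\phi)\ge a_*+\epsilon/\sqrt3\qquad\text{for every }C .
\]

Now let $b(x)$ be the midpoint of the smallest interval containing the three numbers $\Re(x^{-i}z_n)$. This interval has length at most $1$, so $|\Re(x^{-i}z_n)-b(x)|\le\frac12$. Put
\[
f=y-\epsilon\,e^{\xi_*^2/2}\,b(x)\,\phi .
\]
Uniformly in $x$, the vector $x^nR_nf/W_n$ differs from $(x^nR_nf_1/W_n,0)$ by $O(\epsilon)$. The function $|\cD|$ attains its maximum only at $\pm\xi_*$. So, given $\eta>0$, the norm of this vector is less than $a_*$ when $\big||\xi|-\xi_*\big|\ge\eta$, provided $\epsilon$ is small and $n$ is large. For the remaining $\xi$, the norm is at most
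\[
a_*+\epsilon\big|\Re(x^{-i}z_n)-b(x)\big|+O(\epsilon\eta+\epsilon^2)+o(1).
\]
Choosing first $\eta$ and then $\epsilon$ small, we obtain
\[
\Lambda(f)\le a_*+\epsilon/2+O(\epsilon\eta+\epsilon^2)<a_*+\epsilon/\sqrt3 .\qedhere
\]
\end{proof}

\end{document}
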